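\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Conradian soul of an isolated left ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Clay, extending work of Navas, proved that an isolated left ordering of a non-trivial group has a non-trivial Conradian soul with finitely many left orderings, and that its largest bi-ordered convex subgroup is abelian of rank one. We give a short proof for groups of any cardinality. The approximation theorems used in earlier proofs are replaced by one lemma on cocycles, proved by taking the least of finitely many ratios. The only theorem on ordered groups that we quote is H\"older's.
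\end{abstract}

\maketitle

\section{Left orderings and their convex subgroups}

A left ordering of a group $G$ is a strict total order $<$ preserved by left multiplication. It is recorded by its positive cone $P=\{g\in G: g>1\}$, and the subsets arising in this way are the subsemigroups $P$ for which $G=P\sqcup\{1\}\sqcup P^{-1}$. They form Sikora's space $LO(G)$ \cite{Si}, in which a basic open set consists of the cones containing a given finite set. Thus $P$ is isolated exactly when it is the only positive cone containing some finite set $F$. We then say that $F$ \emph{determines} $P$.

A left ordering is a bi-ordering if right multiplication also preserves it, or equivalently if $P$ is invariant under conjugation. It is Conradian if for all $g,h>1$ there is $k\geq1$ with $g<hg^k$. Bi-orderings satisfy this with $k=1$. A subgroup is convex if it contains every element lying between two of its members. The convex subgroups form a chain, so by taking unions we obtain a largest one, $B_<(G)$, on which $<$ is a bi-ordering, and a largest one, $C_<(G)\supset B_<(G)$, on which $<$ is Conradian. The latter is the Conradian soul. By a rank one abelian group we mean a non-trivial group that embeds in $\Q$.

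Our purpose is to reprove the main theorem of \cite{Cl}.

\begin{theorem}[Clay]\label{thm:main}
Let $<$ be a left ordering of a non-trivial group $G$ whose positive cone is isolated in $LO(G)$. Then $B_<(G)$ is rank one abelian, $C_<(G)$ is non-trivial, and $LO(C_<(G))$ is finite.
\end{theorem}

The countable case is due to Navas \cite{Na}. Clay obtains non-triviality by conjugating the cone. For the rest he appeals to Tararin's classification of the groups with finitely many left orderings \cite[Theorem 5.2.1]{KM}, and to \cite[Proposition 4.1]{Na}, according to which a Conradian ordering can be isolated only in such a group. Behind that proposition lie Conrad's theorem on convex subgroups \cite{Co} and two separate approximation results. One is Sikora's, for abelian groups of higher rank \cite{Si}. The other concerns extensions of one rank one group by another. It is proved by determining the extension, embedding it in the affine group, and approximating by Smirnov's orderings \cite{Sm}; see \cite[Lemma 5.6]{Li} and \cite[\S2]{Ri}. The later accounts in \cite{NR} and \cite[\S3.2]{DNR} go through the same proposition. For countable groups, Matsumoto \cite{Ma} has an approach based on minimal sets of actions on the line.

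We do not approximate the ordering at all. We vary an action until an element of the determining set first fixes the base point. The stabilizer of that point is forced to be convex, and so is the whole of the acting group. This is Lemma \ref{lem:cocycle}, which takes the place of both approximation results. It shows that each non-trivial convex subgroup of the soul has, up to scale, just one non-zero homomorphism to $\R$. From there the orderings can be counted directly, with no need to identify an extension or to invoke Tararin's classification.

The theorem is not new, and neither is the structure that emerges in Section \ref{sec:soul}, which is Tararin's. Our contribution is Lemma \ref{lem:cocycle} and its use in Proposition \ref{prop:chain}. The other ingredients are known. They are credited as they appear, and are proved here in full, apart from H\"older's theorem.

\section{Actions and Conradian orderings}

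Actions on ordered sets are always by order-preserving bijections, and ordered sets are totally ordered. For example, if $K\subset G$ is a convex subgroup, then its left cosets are convex sets, so $G/K$ is an ordered set on which $G$ acts. We have $gK>K$ exactly when $g\in P\setminus K$, and every such $g$ is an upper bound for $K$. The following facts are standard.

\begin{lemma}\label{lem:action}
Let a group $K$ act on an ordered set $X$, and let $K_x$ be the stabilizer of a point $x$.
\begin{enumerate}
\item If $R$ is a positive cone of $K_x$, then $\{g\in K:gx>x\}\cup R$ is a positive cone of $K$.
\item If $K$ is left ordered and $gx\geq x$ for all $g>1$, then $K_x$ is convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $g,h$ lie in the given set, then $ghx\geq gx\geq x$, and $ghx=x$ only if $g,h\in R$. So the set is a semigroup. It omits $1$ and contains exactly one of $g,g^{-1}$ when $g\neq1$.

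(2) If $g<h$, then $x\leq g^{-1}hx$, so $gx\leq hx$. The fibres of the monotone map $g\mapsto gx$ are convex.
\end{proof}

A \emph{jump} is a pair $L\subsetneq K$ of convex subgroups with no convex subgroup strictly between them. Since convex subgroups form a chain, a convex subgroup of $K$ that is not contained in $L$ is then equal to $K$.

We use H\"older's theorem \cite{Ho} in the following form: \emph{a bi-ordered group in which the powers of each positive element are unbounded above has an order-preserving embedding in $(\R,+)$.} The next lemma is Conrad's classical theorem \cite[Theorem 4.1]{Co}, and does not involve isolation. For another proof by means of actions, see \cite{NR}.

\begin{lemma}[Conrad]\label{lem:conrad}
Let $L\subsetneq K$ be a jump, and suppose that $<$ is Conradian on $K$. Then there is a homomorphism $\tau\colon K\to\R$ with kernel $L$ that is positive on $S=P\cap(K\setminus L)$.
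\end{lemma}

\begin{proof}
We work inside $K$, which acts on the set of its initial segments, ordered by inclusion. Let $g\in S$ and put $I=\{y\in K: y<g^m\text{ for some }m\geq1\}$. For $h>1$ and $m\geq1$ there is $k\geq1$ with $g^m<hg^{mk}$, and hence $I\subset hI$. By Lemma \ref{lem:action}(2), the stabilizer of $I$ is convex. It contains $g$, so it is $K$. Since $1\in I$, we get $I=K$. As $L$ is bounded above, it follows that $S$ is exactly the set of elements whose positive powers are unbounded above.

Fix $g\in S$. For $w\in S$ the elements $g^{-1}w^mg>g^{-1}w^m$, $m\geq 1$, are unbounded above, so $g^{-1}Sg\subset S$. For $a\in L$, applying this to $a^{-1}g\in S$ gives $g^{-1}a^{-1}g^2>1$, that is, $g^{-1}ag<g$. The subgroup $g^{-1}Lg$ is therefore bounded above, so it misses $S$ and $S^{-1}$ and lies in $L$. Thus the bijection $y\mapsto g^{-1}yg$ maps each part of $K=S\sqcup L\sqcup S^{-1}$ into itself, and hence onto itself. Since $S$ generates $K$, both $L$ and $S$ are invariant under conjugation. So $K/L$ is a bi-ordered group to which H\"older's theorem applies.
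\end{proof}

\section{Determining sets}

From now on $G$ is non-trivial, and the positive cone $P$ of $<$ is determined by a finite set $F\subset P$. Isolation enters the proof only through the following consequence of Lemma \ref{lem:action}.

\begin{lemma}\label{lem:test}
Let a convex subgroup $K$ act on an ordered set, and let $x$ be a point with $fx\geq x$ for all $f\in F\cap K$. Then $gx\geq x$ for all $g\in P\cap K$, and $K_x$ is convex.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:action}(1) to this action, and then to the action of $G$ on $G/K$. We find that
\[
(P\setminus K)\cup\{g\in K:gx>x\}\cup(P\cap K_x)
\]
is a positive cone of $G$. It contains $F$, so it equals $P$. This proves the first claim, and the second follows from Lemma \ref{lem:action}(2).
\end{proof}

The next two statements, with essentially these proofs, are contained in Linnell's preprint \cite[Lemma 5.2]{Li}. Clay \cite[\S3]{Cl} proves the second by a similar conjugation argument.

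\begin{corollary}\label{cor:finite}
If $L\subsetneq K$ are convex subgroups, then $F$ meets $K\setminus L$. In particular, $F$ is non-empty and $G$ has at most $|F|$ non-trivial convex subgroups.
\end{corollary}

\begin{proof}
Otherwise $F\cap K$ fixes the point $L$ of $K/L$. Lemma \ref{lem:test}, applied to $K/L$ with its order reversed, would then give $gL\leq L$ in the original order for all $g\in P\cap K$. This fails for $g\in P\cap(K\setminus L)$.
\end{proof}

\begin{lemma}\label{lem:nontrivial}
The subgroup $B_<(G)$ is non-trivial.
\end{lemma}

\begin{proof}
Let $a=\min F$ and $1\leq h\leq a$. Then $fh\geq f\geq h$ for all $f\in F$. Lemma \ref{lem:test}, for the action of $G$ on itself, gives $h^{-1}Ph\subset P$, and equality holds because both sets are positive cones. So the subgroup $N=\{h\in G:h^{-1}Ph=P\}$ contains the interval $[1,a]$. It therefore contains each $a^k[1,a]=[a^k,a^{k+1}]$, $k\in\Z$, and hence the convex set $A=\bigcup_{k\geq1}[a^{-k},a^k]$. Since $N$ is bi-ordered by $<$, inequalities in $N$ can be multiplied and are reversed by inversion. Thus $A$ is a subgroup, and $a\in A\subset B_<(G)$.
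\end{proof}

Given a homomorphism $\lambda$ from a group $K$ to the multiplicative group $\R_{>0}$, a \emph{$\lambda$-cocycle} is a function $c\colon K\to\R$ satisfying
\[
c(gh)=c(g)+\lambda(g)c(h).
\]
This identity says that $g\cdot x=\lambda(g)x+c(g)$ is an action of $K$ on $\R$. The $\lambda$-cocycles form a real vector space containing $\lambda-1$. When $\lambda=1$, they are the homomorphisms $K\to\R$.

\begin{lemma}\label{lem:cocycle}
Let $L\subsetneq K$ be a jump, and let $c$ be a $\lambda$-cocycle on $K$ that is zero on $L$ and positive on $P\cap(K\setminus L)$. Then every $\lambda$-cocycle $d$ that is non-negative on $P\cap L$ is a real multiple of $c$. In particular, $d$ vanishes on $L$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:finite} we may define
\[
r=\min\{d(f)/c(f): f\in F\cap(K\setminus L)\}.
\]
The cocycle $e=d-rc$ is non-negative on $F\cap K$, and vanishes at an element of $K\setminus L$. Let $K$ act on $\R$ by $g\cdot x=\lambda(g)x+e(g)$, so that $g\cdot0=e(g)$. By Lemma \ref{lem:test}, the stabilizer of $0$ is convex. It is not contained in $L$, so it is $K$. Hence $e=0$.
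\end{proof}

\section{The convex subgroups of the soul}\label{sec:soul}

By Corollary \ref{cor:finite} and Lemma \ref{lem:nontrivial}, the convex subgroups contained in the Conradian soul form a finite chain
\[
\{1\}=C_0\subsetneq C_1\subsetneq\dots\subsetneq C_n=C_<(G),\qquad 1\leq n\leq|F|.
\]
Let $\tau_i\colon C_i\to\R$ be a homomorphism with kernel $C_{i-1}$ as in Lemma \ref{lem:conrad}. In the next two proofs we abbreviate $K=C_i$, $L=C_{i-1}$, $\tau=\tau_i$ and, when $i\geq2$, $\sigma=\tau_{i-1}$. Note that $\sigma$ is not identically zero, and is non-negative on $P\cap L$.

The division into cases below is the usual one; compare \cite[Lemma 5.6]{Li} and \cite[\S6]{Ma}. Making a cocycle from commutators with a fixed element is a familiar device from the theory of group extensions.

\begin{proposition}\label{prop:chain}
For $1\leq i\leq n$, the following hold.
\begin{enumerate}
\item The group $C_i/C_{i-1}$ is rank one abelian.
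\item If $i\geq2$, there are $t\in C_i$ and $\mu<0$ such that $\tau_{i-1}(tat^{-1})=\mu\,\tau_{i-1}(a)$ for all $a\in C_{i-1}$.
\item Every homomorphism $C_i\to\R$ is a real multiple of $\tau_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma \ref{lem:cocycle}, with $\lambda=1$ and $c=\tau$, says:
\begin{itemize}
\item[$(*)$] every homomorphism $K\to\R$ that is non-negative on $P\cap L$ is a multiple of $\tau$, and so vanishes on $L$.
\end{itemize}
Choose a $\Q$-linear map $\pi\colon\R\to\Q$ that does not vanish on all of $\tau(K)$. By $(*)$, $\pi\circ\tau$ is a non-zero multiple of $\tau$, so it embeds $K/L$ in $\Q$. This proves (1).

We prove (2) and (3) by induction, the case $i=1$ being $(*)$. Let $i\geq2$. For $g\in K$, the map $a\mapsto\sigma(gag^{-1})$ is a non-zero homomorphism $L\to\R$. By (3) for $L$,
\[
\sigma(gag^{-1})=\lambda(g)\sigma(a)\qquad(g\in K,\ a\in L)
\]
for a unique $\lambda(g)\neq0$. The map $\lambda\colon K\to\R^\times$ is a homomorphism, equal to $1$ on $L$. To prove (2) we must exclude two cases.

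\emph{Case 1: $\lambda=1$.} Then $M=\ker\sigma$ is normal in $K$, and $L/M$ is central in $K/M$. By (1), $K/L$ is locally cyclic, so $K/M$ is abelian. Since $\R$ is divisible, the homomorphism $L/M\to\R$ induced by $\sigma$ extends to $K/M$. Thus $\sigma$ extends to $K$, contrary to $(*)$.

\emph{Case 2: $\lambda$ is positive and non-trivial.} By $(*)$, $\log\lambda=s\tau$ for some $s\neq0$. The $\lambda$-cocycle $c=(\lambda-1)/s$ therefore has the same sign as $\tau$ at every element. Choose $u\in K$ with $\lambda(u)<1$. The commutators $[g,u]=gug^{-1}u^{-1}$ lie in $L$, so we may put
\[
d(g)=\sigma([g,u]).
\]
The identity $[gh,u]=g[h,u]g^{-1}\,[g,u]$ shows that $d$ is a $\lambda$-cocycle. On $L$ it equals $(1-\lambda(u))\sigma$, which is non-negative on $P\cap L$ and not identically zero. This contradicts Lemma \ref{lem:cocycle}.

Hence $\lambda(t)<0$ for some $t$, which is (2). Finally, by induction any homomorphism $\varphi\colon K\to\R$ restricts on $L$ to $r\sigma$ for some $r\in\R$. From $\varphi(tat^{-1})=\varphi(a)$ we get $r\lambda(t)=r$, so $r=0$. Now $(*)$ gives (3).
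\end{proof}

It remains to count orderings. This is the easy half of Tararin's theorem (compare \cite[\S6]{Ma} and \cite[Lemma 5.5]{Li}), and it can be checked directly.

\begin{proposition}\label{prop:count}
For each positive cone $Q$ of $C_n$ there are signs $\epsilon_1,\dots,\epsilon_n\in\{\pm1\}$ such that
\[
Q\cap(C_i\setminus C_{i-1})=\{g\in C_i:\epsilon_i\tau_i(g)>0\}\qquad(1\leq i\leq n).
\]
\end{proposition}

\begin{proof}
We use induction on $i$, and first find $t\in K\setminus L$ with $Lt\subset Q$. For $i=1$, any $t\in Q\cap K$ will do. For $i\geq2$, take $t$ from Proposition \ref{prop:chain}(2). It lies outside $L$, because conjugation by $L$ preserves $\sigma$, and after inverting it if necessary we have $t\in Q$. Suppose that $a^{-1}t\notin Q$ for some $a\in L$, so that $t^{-1}a\in Q$. We may assume $\sigma(a)\neq0$: otherwise replace $a$ by $ab$, where $b\in Q\cap L$ and $\sigma(b)\neq0$. Then
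\[
a=t\,(t^{-1}a)\qquad\text{and}\qquad t^{-1}at=(t^{-1}a)\,t
\]
both belong to $Q\cap L$, while $\sigma$ is positive on one and negative on the other. This contradicts the statement for $i-1$. Hence $Lt\subset Q$.

Let $\epsilon_i$ be the sign of $\tau(t)$. If $\epsilon_i\tau(g)>0$, then Proposition \ref{prop:chain}(1) gives integers $p,q\geq1$ with $q\tau(g)=p\tau(t)$. So $g^q\in Lt^p=(Lt)^p\subset Q$, which forces $g\in Q$. If $\epsilon_i\tau(g)<0$, the same argument gives $g^{-1}\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:nontrivial}, $B_<(G)=C_j$ for some $j\geq1$, and in particular $C_<(G)$ is non-trivial. If $n\geq2$, then by Proposition \ref{prop:chain}(2) some element of $C_2$ conjugates the positive elements of $C_1$ to negative ones, so $<$ is not a bi-ordering on $C_2$. Therefore $B_<(G)=C_1$, which is rank one abelian by Proposition \ref{prop:chain}(1). By Proposition \ref{prop:count}, a positive cone of $C_<(G)=C_n$ is specified by $n$ signs, so $|LO(C_<(G))|\leq2^n\leq2^{|F|}$.
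\end{proof}

\end{document}
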